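\documentclass[11pt,b5paper,notitlepage]{article}
\usepackage[b5paper,margin={0.5in,0.65in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,tikz-cd,palatino}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}[df]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{co}[df]{Corollary}
\newtheorem{lm}[df]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\fk}{\mathfrak}
\newcommand{\scr}{\mathscr}
\newcommand{\wtd}{\widetilde}
\newcommand{\wht}{\widehat}
\newcommand{\ovl}{\overline}
\newcommand{\bk}[1]{\langle #1\rangle}
\newcommand{\im}{\mathbf i}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Repu}{\mathrm{Rep}^{\mathrm u}}
\newcommand{\Repf}{\mathrm{Rep}^{\mathrm f}}
\newcommand{\CWX}{{\scriptscriptstyle\mathrm{CWX}}}
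\newcommand{\VOA}{{\scriptscriptstyle\mathrm{VOA}}}
\newcommand{\CN}{{\scriptscriptstyle\mathrm{CN}}}
\newcommand{\br}{\text{\ss}}

\title{A Short Proof of the Comparison Theorem for Extensions of
Unitary Vertex Operator Algebras and Conformal Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\setcounter{section}{-1}
\maketitle

\begin{abstract}
Let $V$ be a unitary VOA satisfying Gui's Condition II. A haploid commutative $C^*$-Frobenius algebra $P$ of $V$-modules defines both a VOA extension $U$ of $V$ and an extension $\mc B$ of the conformal net $\mc A_V$. Gui's comparison theorem says that $U$ is strongly local with $\mc A_U=\mc B$, that the unitary $U$-modules integrate to the $\mc B$-modules predicted by $P$, and that the tensorators agree if $U$ satisfies Condition II as well.

We give a short proof, based on two facts that concern $V$ alone.
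\begin{enumerate}
\item Every unitary intertwining operator is energy-bounded. We obtain this from a sum rule with nonnegative terms.
\item The closure of every smeared intertwining operator is given by an explicit formula in terms of Connes fusion. The only modular theory needed is that of the vacuum sector.
\end{enumerate}
The theorem follows by composing this formula with the structure maps of $P$. The proof also shows that the extra hypothesis on $U$ always holds.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The comparison theorem}

A strongly local unitary vertex operator algebra (VOA) $V$ generates a conformal net $\mc A_V$ \cite{CKLW18}. Suppose that $V$ satisfies Condition II (Def. \ref{conditions}), as do the unitary affine VOAs and the even lattice VOAs. By \cite{Gui26}, its unitary modules integrate to $\mc A_V$-modules. The resulting Carpi-Weiner-Xu (CWX) functor $\fk F^V_\CWX$ becomes a braided $*$-functor when equipped with the Wassermann tensorator $\fk W^V$. Denote its image by $\scr C$.

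A haploid commutative $C^*$-Frobenius algebra $P$ in $\Repu(V)$ can now be used twice. It gives a VOA extension $U$ of $V$, and its image $\Theta$ in $\scr C$ gives a net extension $\mc B$ of $\mc A_V$. Likewise, a dyslectic $P$-module gives both a $U$-module and a $\mc B$-module. The main theorem of \cite{Gui25} says that these constructions agree.

\begin{thm}[$\subset$ Thm. \ref{main}]\label{intro}
Assume that $V$ satisfies Condition II.
\begin{enumerate}[label=(\arabic*)]
\item $U$ is strongly local, and $\mc A_U=\mc B$.
\item Every unitary $U$-module is strongly integrable, and $\fk F^U_\CWX$ is the isomorphism $\Repu(U)\simeq\Rep^0(P)\simeq\Rep_{\scr C}(\mc B)$ determined by $P$.
\item $U$ satisfies Condition II, and the tensorator of this isomorphism is $\fk W^U$.
\end{enumerate}
\end{thm}

In \cite{Gui25}, Condition II for $U$ is a hypothesis of part (3). Here it is a conclusion.

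\subsection{Earlier work and the idea of the proof}

\subsubsection{Earlier work}

The proof in \cite{Gui25} has to work around intertwining operators that are not known to be energy-bounded. It forms a weak categorical extension from products of the generating fields and passes it down to $\mc B$. It then applies the theorem on weak left and right operators \cite[Thm. 2.38]{Gui26}, a categorical form of \cite[Thm. 8.1]{CKLW18}, by way of braid relations for arbitrarily many fields. Energy bounds for $U$-modules come from adapting the argument of Carpi and Tomassini \cite{CT23}.

The recent manuscript \cite{OAI26} establishes strong locality, strong integrability and energy bounds for intertwining operators for all unitary strongly rational VOAs. Its bounds on charged fields use the annulus operators of Henriques and Tener; for a related use of annuli see \cite{HT26}. Thus the statement of our Thm. \ref{energy}, and with it Condition II for $U$, can also be deduced from that work. For the comparison of extensions, \cite{OAI26} quotes \cite{Gui25}.

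\subsubsection{Two facts about $V$}

Let $\Gamma$ be the universal intertwining operator of $V$. The inner product of a fusion product is defined so that the operator product expansion of $\Gamma^\dagger\Gamma$ contains only fields of $V$. On one side of the diagonal, this product generates the squared norms of the modes of $\Gamma(w,z)$. On the other side it does the same for the conjugate vector $\ovl w$. Taking a jump across the diagonal expresses a positive combination of these squared norms through finitely many zero modes of $V$. This bounds all modes (Thm. \ref{energy}).

Every intertwining operator can therefore be smeared, and we show (Thm. \ref{formula}) that
\begin{align}\label{introformula}
\ovl{\Gamma(w,\wtd f)}\,\eta=R(\eta,\wtd I')\,\Gamma(w,\wtd f)\Omega
\end{align}
on the core of bounded vectors $\eta$ localized in the complement $I'$ of an interval supporting $f$. Here $R$ is the bounded right operator of Connes fusion. For the vacuum module, this comes from the Bisognano-Wichmann theorem. It then spreads to all modules, one tensor generator at a time.

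The extension enters only at the end. The fields of $U$ are obtained from $\Gamma$ by composing with the structure maps of $P$, and the right operators of $\mc B$ are obtained from $R$ by composing with the same maps. So \eqref{introformula} for $V$ yields \eqref{introformula} for $U$, which contains Thm. \ref{intro}.

\subsubsection{What is borrowed}

Besides standard facts, we quote the constructions needed to state the theorem, namely those of $\fk F^V_\CWX$, $\fk W^V$, $U$, $\mc B$ and their module categories. We use no result of \cite{Gui25,OAI26,CT23}, and we do not use \cite[Thm. 2.38]{Gui26}.

Several of the ideas have precedents. The transport formula \eqref{transport} goes back to Wassermann \cite{Was98} and is taken from \cite{Gui19b}. Our sum rule is a smoothed relative of the generalized commutation relations of \cite{DL93}. Testing a crossing equation against a function with compact Fourier support is a device from the conformal bootstrap; see \cite{MZ19}. The core argument in Step 1 of Thm. \ref{formula} follows the method of \cite{BW75,DSW86} and \cite[Thm. 8.1]{CKLW18}. Formula \eqref{introformula} is the one that characterizes left operators in \cite{Gui26,Gui25}.

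\subsection{Structure of the article}

Sec. \ref{prelim} lists the facts we quote and proves a density lemma. The two facts about $V$ are proved in Sec. \ref{secenergy} and Sec. \ref{secformula}. Sec. \ref{secext} deduces the comparison theorem.

\section{Preliminaries}\label{prelim}

All VOAs are unitary and of CFT-type. We assume $V\neq\mathbb C\Omega$, since otherwise $U=V$ and there is nothing to prove. Inner products are linear in the first variable. Associators and unitors are suppressed.

An interval $I\subset\mathbb S^1$ is nonempty, open and nondense, and $I'$ is the interior of its complement. We write $\wtd I$ for $I$ equipped with a continuous argument function $\arg_I$. We call $\wtd J$ \textbf{clockwise} to $\wtd I$ if $\arg_J<\arg_I<\arg_J+2\pi$, and $\wtd I'$ denotes the clockwise complement. An element $\wtd f\in C_c^\infty(\wtd I)$ is a function $f\in C_c^\infty(I)$ together with $\arg_I$.

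\subsection{Intertwining operators}

A $V$-module is a finite direct sum of irreducible ordinary modules, and $W_0=V$. A unitary module $W_i$ has Hilbert space completion $\mc H_i$. Its smooth vectors form the Fr\'echet space $\mc H_i^\infty$, with norms $\Vert(1+L_0)^n\cdot\Vert$. Morphisms of unitary modules are bounded. By unitarity, $W_i$ is spanned by the vectors $L_{-1}^nw$ with $w$ quasi-primary. The contragredient module is $W_{\ovl i}$, and $w\mapsto\ovl w$ is the canonical antiunitary map onto it.

For an intertwining operator $\mc Y$ of type $\binom{W_k}{W_i\,W_j}$ and a vector $w\in W_i$ of weight $h$, write
\begin{align*}
\mc Y(w,z)=\sum_{s\in\mathbb R}\mc Y[w]_s\,z^{-s-h}.
\end{align*}
Then $\mc Y[w]_s$ lowers weights by $s$, and $\mc Y[L_{-1}w]_s=-(s+h)\mc Y[w]_s$. We call $\mc Y$ \textbf{unitary} if the three modules are unitary. It is \textbf{energy-bounded} if for each homogeneous $w$ there are $C,p,q$ such that
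\begin{align*}
\Vert\mc Y[w]_s\psi\Vert\leq C(1+|s|)^p\Vert(1+L_0)^q\psi\Vert\qquad(s\in\mathbb R,\ \psi\in W_j).
\end{align*}
We call $V$ \textbf{strongly energy-bounded} if the vertex operator $Y_j$ of every unitary module $W_j$ is energy-bounded.

We call $V$ \textbf{completely unitary} if it is $C_2$-cofinite and rational, its modules are unitarizable, and the invariant form on each Huang-Lepowsky tensor product $W_i\boxdot W_j$ defined by \eqref{transport} below is positive definite. The unitary modules then form a braided $C^*$-tensor category $(\Repu(V),\boxdot,\br)$ \cite{Gui19b}. We write $\mc H_i\boxdot\mc H_j$ for the completion of $W_i\boxdot W_j$. For such $V$ we use the following facts.

\begin{enumerate}[label=\textbf{(V\arabic*)},leftmargin=*]
\item (\cite[Sec. 4]{Gui21a}) There is an intertwining operator $\Gamma$ of type $\binom{W_i\boxdot W_j}{W_i\ W_j}$, natural in $W_i$ and $W_j$, such that every intertwining operator of type $\binom{W_k}{W_i\,W_j}$ equals $T\Gamma$ for a unique $T\in\Hom_V(W_i\boxdot W_j,W_k)$. Put $\Delta=\br_{i,j}\Gamma$. For $W_i=V$ we have $\Gamma=\Delta=Y_j$. For $W_j=V$ we have $\Gamma(w,z)\Omega=e^{zL_{-1}}w$.

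\item (\cite[Introduction and Ch. 6]{Gui19b}) Each unitary $\mc Y$ has an adjoint intertwining operator $\mc Y^\dagger$, of type $\binom{W_j}{W_{\ovl i}\,W_k}$. For quasi-primary $w$ of weight $h$ it is given by
\begin{align*}
\mc Y^\dagger(\ovl w,z)=e^{\im\pi h}\sum_s(\mc Y[w]_s)^\dagger z^{s-h}.
\end{align*}
Let $\mc E_i=(\Gamma|_V)^\dagger$ be the annihilation operator, of type $\binom{V}{W_{\ovl i}\,W_i}$. For real $0<z-\zeta<\zeta$ and $w_1,w_2\in W_i$, the \textbf{transport formula}
\begin{align}\label{transport}
\Gamma^\dagger(\ovl{w_2},z)\Gamma(w_1,\zeta)=Y_j\big(\mc E_i(\ovl{w_2},z-\zeta)w_1,\zeta\big)
\end{align}
holds for matrix coefficients on $W_j$. The left side converges absolutely for $|z|>|\zeta|>0$, and the right side for $0<|z-\zeta|<|\zeta|$ \cite{Hua05}.

\item (\cite[Ch. 3]{Gui19a}, \cite[Thm. 4.8]{Gui21a}) If $\mc Y$ is energy-bounded and $w$ is homogeneous, the smeared operator
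\begin{align*}
\mc Y(w,\wtd f)=\frac1{2\pi}\int_{\arg_I(I)}\mc Y(w,e^{\im\theta})f(e^{\im\theta})e^{\im\theta}\,d\theta
\end{align*}
maps $\mc H_j^\infty$ continuously to $\mc H_k^\infty$. It has a continuous formal adjoint $\mc Y(w,\wtd f)^\dagger:\mc H_k^\infty\to\mc H_j^\infty$. Conjugation by $e^{\im tL_0}$ rotates $\wtd f$ by $t$, up to a phase. If $\wtd f\in C_c^\infty(\wtd I)$, $\wtd g\in C_c^\infty(\wtd I')$, and the intertwining operators involved are energy-bounded, then on smooth vectors
\begin{align}\label{braid}
\Gamma(w,\wtd f)\Delta(w',\wtd g)=\Delta(w',\wtd g)\Gamma(w,\wtd f).
\end{align}
\end{enumerate}

An energy-bounded $\mc Y$ has the \textbf{strong intertwining property} if, for all homogeneous $w\in W_i$, $v\in V$ and all $\wtd f\in C_c^\infty(\wtd I)$, $g\in C_c^\infty(I')$, the graph of $\ovl{\mc Y(w,\wtd f)}$ is invariant under the von Neumann algebra generated by $\ovl{Y_j(v,g)}\oplus\ovl{Y_k(v,g)}$. We call $V$ \textbf{strongly local} if its own vertex operator $Y$ is energy-bounded and has this property. In that case the operators $\ovl{Y(v,f)}$ with $f\in C_c^\infty(I)$ generate the local algebras of a conformal net $\mc A_V$ \cite[Thm. 6.8]{CKLW18}.

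\begin{df}[\cite{Gui25}]\label{conditions}
Let $V$ be completely unitary. It satisfies \textbf{Condition I} if all unitary intertwining operators are energy-bounded and have the strong intertwining property.

It satisfies \textbf{Condition II} if it is strongly energy-bounded and strongly local, and there is a set $\mc F^V$ of unitary modules with two properties. First, each irreducible module embeds in a tensor product of members of $\mc F^V$. Second, the unitary intertwining operators of type $\binom{W_k}{W_l\,W_j}$, with $W_l\in\mc F^V$ and $W_j,W_k$ irreducible, are energy-bounded and have the strong intertwining property.
\end{df}

Clearly Condition I implies Condition II.

\subsection{Connes fusion}

Let $\mc A$ be a nontrivial conformal net with vacuum module $\mc H_0$. Its modules $(\mc H_i,\pi_i)$ are separable and locally normal. We use the Reeh-Schlieder theorem, Haag duality, the Bisognano-Wichmann theorem, and the fact that each $\mc A(I)$ is a type III factor \cite{BGL93,GF93}. By the last fact, any two nonzero separable normal representations of $\mc A(I)$ are unitarily equivalent. If $X$ is a closed operator affiliated with $\mc A(I)$, then $\pi_{i,I}(X)$ is defined by polar decomposition, and $s\,\pi_{i,I}(X)\subset\pi_{j,I}(X)\,s$ for all $s\in\Hom_{\mc A(I)}(\mc H_i,\mc H_j)$.

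The subspace $\mc H_i(I)=\Hom_{\mc A(I')}(\mc H_0,\mc H_i)\Omega$ is dense in $\mc H_i$. Connes fusion $\boxtimes$ makes $\Rep(\mc A)$ a braided $C^*$-tensor category. It attaches to each $\xi\in\mc H_i(I)$ bounded operators
\begin{align*}
L(\xi,\wtd I):\mc H_k\to\mc H_i\boxtimes\mc H_k,\qquad R(\xi,\wtd I):\mc H_k\to\mc H_k\boxtimes\mc H_i
\end{align*}
with the following properties \cite[Thm. 3.4, 3.5]{Gui21a}.
\begin{enumerate}[label=\textbf{(N\arabic*)},leftmargin=*]
\item They intertwine $\mc A(I')$, are natural in $\mc H_k$, and do not change when $\wtd I$ is enlarged. On $\mc H_0$, both equal the unique element of $\Hom_{\mc A(I')}(\mc H_0,\mc H_i)$ that sends $\Omega$ to $\xi$.
\item If $\eta\in\mc H_j(I')$, then $L(\xi,\wtd I)R(\eta,\wtd I')=R(\eta,\wtd I')L(\xi,\wtd I)$. In particular, $L(\xi,\wtd I)\eta=R(\eta,\wtd I')\xi$.
\item If $\varrho(t)$ is the rotation by $t$, then $R(\varrho(t)\xi,\varrho(t)\wtd I)=\varrho(t)R(\xi,\wtd I)\varrho(-t)$.
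\end{enumerate}

\subsection{The CWX functor and the Wassermann tensorator}\label{subW}

A unitary module $W_i$ of a strongly local VOA is \textbf{strongly integrable} if $Y_i$ is energy-bounded and $\mc H_i$ has an $\mc A_V$-module structure such that $\pi_{i,I}(\ovl{Y(v,f)})=\ovl{Y_i(v,f)}$ for all homogeneous $v$ and $f\in C_c^\infty(I)$. The conformal symmetry of $\mc H_i$ is then integrated from the Virasoro action on $W_i$ \cite[Prop. 4.9]{Gui21a}. In particular, $\varrho(t)=e^{\im tL_0}$.

Assume Condition II. Then all unitary modules are strongly integrable \cite[Thm. 3.16]{Gui26}. The \textbf{CWX functor} $\fk F^V_\CWX:W_i\mapsto\mc H_i$ is a fully faithful $*$-functor that sends a morphism to its continuous extension \cite[Thm. 4.3]{Gui19b}. The \textbf{Wassermann tensorator} is a natural family of unitary morphisms
\begin{align*}
\fk W^V_{i,j}:\mc H_i\boxdot\mc H_j\to\mc H_i\boxtimes\mc H_j
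\end{align*}
for which $(\fk F^V_\CWX,\fk W^V)$ is a braided $*$-functor. It is constructed so as to turn the generating fields into left and right operators of Connes fusion \cite[Thm. 2.35, 3.22]{Gui26}. We need only the following part of this defining property, in which $\boxdot$ is identified with $\boxtimes$ through $\fk W^V$.
\begin{enumerate}[label=\textbf{(W)},leftmargin=*]
\item Each $W_l\in\mc F^V$ is generated by a set $M_l$ of homogeneous vectors such that, on every $\mc H_k$,
\begin{align*}
L(\xi,\wtd I)\,\ovl{\Delta(w,\wtd g)}\subset\ovl{\Delta(w,\wtd g)}\,L(\xi,\wtd I)
\end{align*}
for all $w\in M_l$, $\xi\in\mc H_i(I)$ and $\wtd g\in C_c^\infty(\wtd I')$.
\end{enumerate}
In the version of the construction given in \cite{Gui25}, $M_l$ is the set of all quasi-primary vectors.

\subsection{A density lemma}

The following is of a familiar kind; compare \cite[Lem. 7.2]{CKLW18} and \cite[Prop. 4.12]{Gui21a}. For $\varphi\in C_c^\infty(\mathbb R)$, put $\wht\varphi(\lambda)=\int\varphi(t)e^{\im\lambda t}dt$. For $\eta\in\mc H_i$, put
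\begin{align*}
\eta_\varphi=\int\varphi(t)e^{\im tL_0}\eta\,dt=\wht\varphi(L_0)\eta\in\mc H_i^\infty.
\end{align*}

\begin{lm}\label{density}
Assume that $V$ satisfies Condition II, and fix $\wtd I$.
\begin{enumerate}[label=(\alph*)]
\item $\mc H_i(I)\cap\mc H_i^\infty$ is dense in the Fr\'echet space $\mc H_i^\infty$.
\item The vectors $Y(v,f)\Omega$, with $v$ quasi-primary and $f\in C_c^\infty(I)$, are total in $\mc H_0$.
\item Suppose that $\Gamma$ is energy-bounded, and let $M$ be a set of homogeneous vectors generating $W_i$. Then the vectors $\Gamma(w,\wtd f)\psi$, with $w\in M$, $\wtd f\in C_c^\infty(\wtd I)$ and $\psi\in W_j$, are total in $\mc H_i\boxdot\mc H_j$. Hence the vectors $\Delta(w,\wtd f)\psi$ are total in $\mc H_j\boxdot\mc H_i$.
\end{enumerate}
\end{lm}

\begin{proof}
Since $L_0\geq0$, a function $t\mapsto\bk{e^{\im tL_0}\psi|\phi}$ extends holomorphically to the upper half-plane. If it vanishes near $t=0$, it therefore vanishes identically, and $\phi$ is orthogonal to every weight component of $\psi$. We use this in all three parts.

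(a) Let $\bk{(1+L_0)^n\,\cdot\,|\phi}$ be a continuous functional vanishing on $\mc H_i(I)\cap\mc H_i^\infty$. Choose $I_0$ with closure in $I$, and let $\eta\in\mc H_i(I_0)$. If $t$ and the support of $\varphi$ are close to $0$, then $e^{\im tL_0}\eta_\varphi\in\mc H_i(I)$, as one sees by averaging $L(\eta,\wtd I_0)|_{\mc H_0}$ over small rotations. Hence $\phi$ is orthogonal to each weight component of $\wht\varphi(L_0)\eta$. Varying $\varphi$ gives $\phi\perp\eta$. As $\mc H_i(I_0)$ is dense, $\phi=0$.

(b), (c) Let $w$ and $\psi$ be homogeneous, and suppose that $\phi\perp\Gamma(w,\wtd f)\psi$ for all $\wtd f\in C_c^\infty(\wtd I)$. A small rotation of such a vector is again of this form. Its weight components are the vectors $\Gamma[w]_s\psi$ multiplied by Fourier coefficients of $\wtd f$. So $\phi\perp\Gamma[w]_s\psi$ for all $s$. Taking $W_i=V$ and $\psi=\Omega$ proves (b).

For (c), we may now assume that $\phi$ is homogeneous. Let $\mc T\supset M$ be the space of $w\in W_i$ such that $\bk{\Gamma(w,z)\psi|\phi}=0$ for all $\psi\in W_j$. The Jacobi identity reads
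\begin{align*}
&\sum_{n\geq0}\tbinom pn z^{p-n}\,\Gamma(v_{(m+n)}w,z)\\
&\qquad=\sum_{n\geq0}\tbinom mn\Big((-z)^nv_{(p+m-n)}\Gamma(w,z)-(-z)^{m-n}\Gamma(w,z)v_{(p+n)}\Big).
\end{align*}
For $w\in\mc T$ and $p\ll0$, the right side has range orthogonal to $\phi$. Descending induction on $m$ gives $v_{(m)}w\in\mc T$, so $\mc T=W_i$. Finally, the modes of $\Gamma$ applied to $W_j$ span a submodule, which is all of $W_i\boxdot W_j$ by the uniqueness in (V1). Thus $\phi=0$.
\end{proof}

\section{Energy bounds for intertwining operators}\label{secenergy}

\begin{thm}\label{energy}
If $V$ is completely unitary and strongly energy-bounded, then every unitary intertwining operator of $V$ is energy-bounded.
\end{thm}

\begin{proof}
By (V1) and the formula for the modes of $L_{-1}w$, it suffices to bound $\Gamma[w]_s$ on $W_j$ when $W_i$ is irreducible and $w\in W_i$ is a quasi-primary unit vector, of weight $h$ say. Each mode sends distinct weight spaces to orthogonal ones. So we fix a unit vector $\psi\in W_j$ of weight $N$, put
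\begin{align*}
a_s=\Vert\Gamma[w]_s\psi\Vert^2,\qquad \wtd a_s=\Vert\Gamma[\ovl w]_s\psi\Vert^2,
\end{align*}
and bound $a_s$ by a polynomial in $|s|$ and $N$ that does not depend on $\psi$. By (V2), the series
\begin{align*}
F(t)=\sum_sa_se^{st},\qquad \wtd F(t)=\sum_s\wtd a_se^{st}
\end{align*}
converge absolutely for $\mathrm{Re}\,t>0$.\\[-1ex]

Step 1. We find a holomorphic function $G(t)=\sum_nG_nt^n$ on the disc $|t|<\log2$ such that, on the right half of this disc,
\begin{align}\label{crossing}
F(t)=t^{-2h}G(t),\qquad \wtd F(t)=t^{-2h}G(-t),
\end{align}
and such that each $|G_n|$ is bounded by a polynomial in $N$ independent of $\psi$.

Define $v_n,\wtd v_n\in V$, of weight $n$, by
\begin{align*}
\mc E_i(\ovl w,x)w=e^{\im\pi h}\sum_{n\geq0}v_nx^{n-2h},\qquad
\mc E_{\ovl i}(w,x)\ovl w=e^{\im\pi h}\sum_{n\geq0}\wtd v_nx^{n-2h}.
\end{align*}
Since $\Gamma[w]_{-h}\Omega=w$, we have $v_0=\Omega$, and likewise $\wtd v_0=\Omega$. Skew-symmetry turns $\mc E_i$ into an intertwining operator of the same type as $\mc E_{\ovl i}$, and the space of these is one-dimensional because $W_i$ is irreducible \cite[Ch. 5]{FHL93}. Comparing constant terms, we get
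\begin{align}\label{skew}
\sum_n\wtd v_nx^n=e^{xL_{-1}}\sum_nv_n(-x)^n.
\end{align}

Let $g(x)=\sum_n\bk{Y_j(v_n,1)\psi|\psi}x^n$, and define $\wtd g$ in the same way from the $\wtd v_n$. Both series converge for $|x|<1$ by (V2). As power series in $x$,
\begin{align*}
\bk{Y_j(e^{xL_{-1}}v_n,1)\psi|\psi}=\bk{Y_j(v_n,1+x)\psi|\psi}=(1+x)^{-n}\bk{Y_j(v_n,1)\psi|\psi}.
\end{align*}
So \eqref{skew} gives $\wtd g(x)=g(-x/(1+x))$ near $0$. Hence $\wtd g(e^t-1)=g(e^{-t}-1)$ for $|t|<\log2$.

Now apply \eqref{transport} to $w$ and to $\ovl w$, with $z=e^t$, $\zeta=1$ and $0<t<\log2$. The result is
\begin{align*}
F(t)=\big(2\sinh\tfrac t2\big)^{-2h}g(e^t-1),\qquad
\wtd F(t)=\big(2\sinh\tfrac t2\big)^{-2h}g(e^{-t}-1).
\end{align*}
By analytic continuation, \eqref{crossing} holds with
\begin{align*}
G(t)=\Big(\frac t{2\sinh(t/2)}\Big)^{2h}g(e^t-1).
\end{align*}
Each $G_n$ is a fixed linear combination of the numbers $\bk{Y_j[v_k]_0\psi|\psi}$ with $k\leq n$. It is polynomially bounded in $N$ because $Y_j$ is energy-bounded.\\[-1ex]

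Step 2. Choose an odd integer $m>2h$, and put $\gamma=m-2h>0$ and $K(t)=t^{-m}G(t)$. Choose a nonzero even $\varphi\in C_c^\infty(-\frac12,\frac12)$ with $\wht\varphi\geq0$, for instance the convolution square of an even bump function. For $s\in\mathbb R$ and $0<\eps<\frac14$, let
\begin{align*}
\Sigma_\eps=\int\varphi(y)e^{-\im sy}\big(K(\eps+\im y)-K(-\eps+\im y)\big)\,dy.
\end{align*}
We evaluate this integral in two ways.

Since $m$ is odd, \eqref{crossing} shows that for $t=\eps+\im y$ the difference in the integrand equals $t^{-\gamma}F(t)+\ovl t^{\,-\gamma}\wtd F(\ovl t)$. Also $t^{-\gamma}=c\int_0^\infty\lambda^{\gamma-1}e^{-\lambda t}d\lambda$, where $c>0$ depends only on $\gamma$. Fubini's theorem gives
\begin{align*}
\Sigma_\eps=c\sum_r\int_0^\infty\lambda^{\gamma-1}e^{\eps(r-\lambda)}\Big(a_r\,\wht\varphi(r-\lambda-s)+\wtd a_r\,\wht\varphi(r-\lambda+s)\Big)d\lambda.
\end{align*}
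All terms are nonnegative. Keeping only the one that contains $a_s$, we obtain
\begin{align}\label{lower}
\liminf_{\eps\to0}\Sigma_\eps\geq c'a_s,\qquad c'=c\int_0^\infty\lambda^{\gamma-1}\wht\varphi(\lambda)\,d\lambda>0.
\end{align}

On the other hand, $K(t)-\sum_{k=0}^{m-1}G_{m-1-k}t^{-k-1}$ is holomorphic on the disc, so it contributes nothing as $\eps\to0$. For the polar part we use
\begin{align*}
(\eps+\im y)^{-k-1}-(-\eps+\im y)^{-k-1}=\frac{(\im\partial_y)^k}{k!}\,\frac{2\eps}{\eps^2+y^2}
\end{align*}
and the fact that $2\eps/(\eps^2+y^2)$ tends to $2\pi\delta(y)$. Thus
\begin{align}\label{upper}
\lim_{\eps\to0}\Sigma_\eps=2\pi\sum_{k=0}^{m-1}\frac{G_{m-1-k}}{k!}\,(-\im\partial_y)^k\big(\varphi(y)e^{-\im sy}\big)\Big|_{y=0}.
\end{align}
By \eqref{lower}, \eqref{upper} and Step 1, we have $a_s\leq C(1+|s|)^{m-1}(1+N)^q$, with $C$ and $q$ independent of $s$ and $\psi$.
\end{proof}

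\section{Smeared intertwining operators and Connes fusion}\label{secformula}

In this section $V$ satisfies Condition II and $\mc A=\mc A_V$. By Thm. \ref{energy}, fact (V3) applies to all unitary intertwining operators.

\begin{thm}\label{formula}
Let $T\in\Hom_V(W_i\boxdot W_j,W_k)$, let $w\in W_i$ be homogeneous, and let $\wtd f\in C_c^\infty(\wtd I)$. Put $\xi=\Gamma(w,\wtd f)\Omega$. Then $\mc H_j(I')$ is a core for the closure of $T\Gamma(w,\wtd f):\mc H_j^\infty\to\mc H_k^\infty$, and
\begin{align*}
\ovl{T\Gamma(w,\wtd f)}\,\eta=T(\fk W^V_{i,j})^{-1}R(\eta,\wtd I')\xi\qquad(\eta\in\mc H_j(I')).
\end{align*}
\end{thm}

\begin{proof}
Identify $\boxdot$ with $\boxtimes$ through $\fk W^V$. Write $A$ for $\Gamma(w,\wtd f)$ acting on any module. In Steps 1--3, $L(\cdot)$ means $L(\cdot,\wtd I)$ and $R(\cdot)$ means $R(\cdot,\wtd I')$.\\[-1ex]

Step 1. We prove that
\begin{align}\label{vacuum}
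\bk{\pi_{i,I'}(X)\xi|\theta}=\bk{X\Omega|A^\dagger\theta}\qquad(\theta\in\mc H_i^\infty)
\end{align}
for all $X\in\mc A(I')$. By Lem. \ref{density}-(a), we may assume $\theta=s\Omega$ with $s\in\Hom_{\mc A(I')}(\mc H_0,\mc H_i)$.

Let $S$ be the closed Tomita operator of $(\mc A(I'),\Omega)$. Let $X$ be either an element of $\mc A(I')$ or an operator $\ovl{Y(v,g)}$, with $v$ quasi-primary and $g\in C_c^\infty(I')$. In both cases $X$ is affiliated with $\mc A(I')$, and $\Omega$ is in the domains of $X$ and $X^*$. So $SX\Omega=X^*\Omega$, and
\begin{align*}
\bk{\pi_{i,I'}(X)\xi|\theta}=\bk{Xs^*\xi|\Omega}=\bk{s^*\xi|SX\Omega}.
\end{align*}
Therefore \eqref{vacuum} holds for $X$ if and only if $\psi=X\Omega$ satisfies
\begin{align}\label{tomita}
\bk{s^*\xi|S\psi}=\bk{\psi|A^\dagger\theta}.
\end{align}

For $X=\ovl{Y(v,g)}$, equation \eqref{vacuum} holds because $Y_i(v,g)A\Omega=AY(v,g)\Omega$ by \eqref{braid}. So \eqref{tomita} holds on the span of the vectors $Y(v,g)\Omega$. This span is dense by Lem. \ref{density}-(b). It is invariant under the dilations of $I'$ by M\"obius covariance \cite[Prop. 6.4]{CKLW18}, and these dilations form the modular group by the Bisognano-Wichmann theorem. A dense subspace of the domain of $S$ that is invariant under the modular group is a core for $S$. Hence \eqref{tomita} holds on the whole domain of $S$, and \eqref{vacuum} holds for all $X\in\mc A(I')$.\\[-1ex]

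Step 2. Let $\mc G$ be the closure of $\mc A(I')(\Omega\oplus\xi)$ in $\mc H_0\oplus\mc H_i$. As a representation of the type III factor $\mc A(I')$, it is unitarily equivalent to $\mc H_0$. By (N1), there are thus $\alpha\in\mc H_0(I)$ and $\beta\in\mc H_i(I)$ such that
\begin{align}\label{graph}
\mc G=\{L(\alpha)\psi\oplus L(\beta)\psi:\psi\in\mc H_0\}.
\end{align}
For each unitary module $W_j$, define
\begin{align*}
Z_j=L(\alpha)^*A^\dagger-L(\beta)^*:(\mc H_i\boxdot\mc H_j)^\infty\to\mc H_j.
\end{align*}
We claim that $Z_j=0$ for all $W_j$. Step 1 says that $A^\dagger\theta\oplus(-\theta)$ is orthogonal to $\mc G$ for all $\theta\in\mc H_i^\infty$. By \eqref{graph}, this means $Z_0=0$.

Suppose that $Z_j=0$, and let $W_l\in\mc F^V$. Let $D=\Delta(w',\wtd g)$ with $w'\in M_l$ and $\wtd g\in C_c^\infty(\wtd I')$. Choose $\psi\in W_j$ and $\chi\in(\mc H_i\boxdot\mc H_j\boxdot\mc H_l)^\infty$. By (W), and then by the adjoint of \eqref{braid},
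\begin{align*}
\bk{D\psi|Z_{j\boxdot l}\chi}
&=\bk{L(\alpha)\psi|D^\dagger A^\dagger\chi}-\bk{L(\beta)\psi|D^\dagger\chi}\\
&=\bk{\psi|Z_jD^\dagger\chi}=0.
\end{align*}
The vectors $D\psi$ are total by Lem. \ref{density}-(c), so $Z_{j\boxdot l}=0$. Moreover, $Z_j$ is natural in $W_j$ by (V1) and (N1). Hence the property $Z_j=0$ passes to submodules and to finite direct sums. Since $\mc F^V$ generates, the claim follows.\\[-1ex]

Step 3. By \eqref{graph}, there is $\psi_0\in\mc H_0$ with $\Omega=L(\alpha)\psi_0$ and $\xi=L(\beta)\psi_0$. For $\eta\in\mc H_j(I')$, (N2) gives
\begin{align*}
\eta=L(\alpha)R(\eta)\psi_0,\qquad R(\eta)\xi=L(\beta)R(\eta)\psi_0.
\end{align*}
So for every $\chi\in(\mc H_i\boxdot\mc H_j)^\infty$,
\begin{align}\label{weak}
\bk{\eta|A^\dagger\chi}-\bk{R(\eta)\xi|\chi}=\bk{R(\eta)\psi_0|Z_j\chi}=0.
\end{align}

Step 4. Since $f$ has compact support in $I$, \eqref{weak} also holds with $\wtd I$ replaced by an interval whose closure lies in $\wtd I$. It therefore applies to $e^{\im tL_0}\eta$ for all $\eta\in\mc H_j(I')$ and small $t$. Integrate over $t$ and use (N3). For $\varphi$ supported near $0$, this gives
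\begin{align*}
A\eta_\varphi=\int\varphi(t)\,e^{\im tL_0}R(\eta,\wtd I')e^{-\im tL_0}\xi\,dt.
\end{align*}
As $\varphi$ runs through an approximate identity, $\eta_\varphi\to\eta$ and $TA\eta_\varphi\to TR(\eta,\wtd I')\xi$. So $\eta$ lies in the domain of $\ovl{TA}$, and the asserted formula holds. Finally, $TA$ is continuous on $\mc H_j^\infty$, so $\mc H_j(I')$ is a core by Lem. \ref{density}-(a).
\end{proof}

\begin{rem}
By Thm. \ref{formula} and Lem. \ref{density}-(c), property (W) determines $\fk W^V$, and the result does not depend on $\mc F^V$ or on the sets $M_l$.
\end{rem}

\section{Applications of Thm. \ref{formula} to extensions}\label{secext}

\subsection{The setting}\label{setting}

Let $V$ satisfy Condition II. Put $\mc A=\mc A_V$ and $\scr C=\fk F^V_\CWX(\Repu(V))$. Let $P=(W_a,\mu,\iota)$ be a haploid commutative $C^*$-Frobenius algebra in $\Repu(V)$ with $\iota^*\iota=1$. Its image in $\scr C$ is $\Theta=(\mc H_a,\fk m,\iota)$, where $\fk m=\mu(\fk W^V_{a,a})^{-1}$.

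Let $\Rep^0(P)$ and $\Rep^0_{\scr C}(\Theta)$ be the categories of unitary dyslectic modules in $\Repu(V)$ and in $\scr C$. Choose unitary fusion products over the two algebras \cite[Sec. 3.1]{Gui22}, with structure maps
\begin{align*}
\mu_{i,j}:W_i\boxdot W_j\to W_i\boxdot_PW_j,\qquad
\fk m_{i,j}:\mc H_i\boxtimes\mc H_j\to\mc H_i\boxtimes_\Theta\mc H_j.
\end{align*}
The two braided $C^*$-tensor categories are isomorphic through $(\wtd{\fk F}^V_\CWX,\wtd{\fk W}^V)$, where
\begin{gather*}
\wtd{\fk F}^V_\CWX(W_i,\mu^i)=(\mc H_i,\fk m^i),\qquad \fk m^i=\mu^i(\fk W^V_{a,i})^{-1},\qquad
\wtd{\fk W}^V_{i,j}\,\mu_{i,j}=\fk m_{i,j}\,\fk W^V_{i,j}.
\end{gather*}

The two extensions are constructed as follows. All functors below leave morphisms unchanged, up to continuous extension.

\begin{enumerate}[label=\textbf{(E\arabic*)},leftmargin=*]
\item (\cite{HKL15}, \cite[Thm. 2.21, 2.30, 3.29, 3.30]{Gui22}) The space $U=W_a$ with $Y^U=\mu\Gamma$ is a completely unitary VOA extension of $V$ with the same conformal vector. There is an isomorphism of braided $C^*$-tensor categories $(\fk F_\VOA,\fk V):\Rep^0(P)\to\Repu(U)$. It equips $(W_i,\mu^i)$ with the vertex operator $Y_i^U=\mu^i\Gamma$. Its tensorator $\fk V_{i,j}:W_i\boxdot_PW_j\to W_i\boxdot_UW_j$ is determined by
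\begin{align}\label{GammaU}
\Gamma^U=\fk V_{i,j}\,\mu_{i,j}\,\Gamma,
\end{align}
where $\Gamma^U$ is the universal intertwining operator of $U$.

\item (\cite[Main Thm. A and C, Lem. 5.8]{Gui21c}) The algebras
\begin{align*}
\mc B(I)=\{\fk mL(\zeta,\wtd I)|_{\mc H_a}:\zeta\in\mc H_a(I)\}
\end{align*}
form a conformal net extending $\mc A$. Its vacuum is $\Omega\equiv\iota\Omega$, and its conformal symmetry is that of the $\mc A$-module $\mc H_a$. Let $\Rep_{\scr C}(\mc B)$ be the category of $\mc B$-modules whose restrictions to $\mc A$ lie in $\scr C$, equipped with the Connes fusion $\boxtimes_{\mc B}$. There is an isomorphism of braided $C^*$-tensor categories $(\fk F_\CN,\fk N):\Rep^0_{\scr C}(\Theta)\to\Rep_{\scr C}(\mc B)$. It equips $(\mc H_j,\fk m^j)$ with the action
\begin{align}\label{piB}
\pi_{j,I}\big(\fk mL(\zeta,\wtd I)|_{\mc H_a}\big)=\fk m^jL(\zeta,\wtd I)|_{\mc H_j}.
\end{align}
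The spaces $\mc H_j(I)$ are the same for $\mc A$ and for $\mc B$. The tensorator $\fk N_{i,j}:\mc H_i\boxtimes_\Theta\mc H_j\to\mc H_i\boxtimes_{\mc B}\mc H_j$ is determined by
\begin{align}\label{RB}
R^{\mc B}(\eta,\wtd I)|_{\mc H_i}=\fk N_{i,j}\,\fk m_{i,j}\,R(\eta,\wtd I)|_{\mc H_i}\qquad(\eta\in\mc H_j(I)),
\end{align}
where $R^{\mc B}$ is the right operator for $\mc B$.
\end{enumerate}

Every CFT-type VOA extension of $V$ with the same conformal vector arises as in (E1), by \cite[Thm. 2.21]{Gui22} and \cite[Thm. 4.7]{CGGH23}.

\subsection{The comparison theorem}

\begin{thm}\label{main}
In the setting of Subsec. \ref{setting}, the following hold.
\begin{enumerate}[label=(\arabic*)]
\item $U$ is strongly local, and $\mc A_U=\mc B$ as conformal nets on $\mc H_a$.
\item All unitary $U$-modules are strongly integrable, and
\begin{align*}
\fk F^U_\CWX\circ\fk F_\VOA=\fk F_\CN\circ\wtd{\fk F}^V_\CWX.
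\end{align*}
In particular, $\fk F^U_\CWX$ is an isomorphism onto $\Rep_{\scr C}(\mc B)$.
\item $U$ satisfies Condition I, and the following diagram of braided $*$-functors commutes:
\begin{equation*}
\begin{tikzcd}[row sep=large,column sep=2.8cm]
\Rep^0(P)\arrow[r,"{(\wtd{\fk F}^V_\CWX,\wtd{\fk W}^V)}"]\arrow[d,"{(\fk F_\VOA,\fk V)}"'] &
\Rep^0_{\scr C}(\Theta)\arrow[d,"{(\fk F_\CN,\fk N)}"]\\
\Repu(U)\arrow[r,"{(\fk F^U_\CWX,\fk W^U)}"] & \Rep_{\scr C}(\mc B)
\end{tikzcd}
\end{equation*}
\end{enumerate}
\end{thm}

\begin{proof}
Identify $\boxdot$ with $\boxtimes$ through $\fk W^V$, so that $\fk m^j=\mu^j$ and $\fk m_{i,j}=\wtd{\fk W}^V_{i,j}\mu_{i,j}$. For each dyslectic module $W_j$, regard $W_j$ as a $U$-module by (E1) and $\mc H_j$ as a $\mc B$-module by (E2). Unitary intertwining operators of $U$ are unitary intertwining operators of $V$, so they are energy-bounded by Thm. \ref{energy}.\\[-1ex]

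Step 1. We prove (1) and (2). Let $\eta\in\mc H_j(I')$. Then $\eta=s\Omega$ for a unique $s\in\Hom_{\mc B(I)}(\mc H_a,\mc H_j)$, and
\begin{align*}
s=\mu^jR(\eta,\wtd I')|_{\mc H_a}.
\end{align*}
Indeed, by \eqref{piB} and (N2), both sides send each $\zeta\in\mc H_a(I)$ to $\mu^jL(\zeta,\wtd I)\eta$.

Fix a homogeneous $u\in U$ and $f\in C_c^\infty(I)$. Put $X_j=\ovl{Y_j^U(u,f)}$ and $\xi=X_a\Omega=\Gamma(u,\wtd f)\Omega$. By Thm. \ref{formula} with $T=\mu^j$, the graph of $X_j$ is the closure of
\begin{align}\label{graphX}
\{s\Omega\oplus s\xi:s\in\Hom_{\mc B(I)}(\mc H_a,\mc H_j)\}.
\end{align}
For $j=a$, the operator $s$ runs through $\mc B(I)'$. So the graph of $X_a$ is invariant under $\mc B(I)'$, which means that $X_a$ is affiliated with $\mc B(I)$. Thus $U$ is strongly local and $\mc A_U(I)\subset\mc B(I)$ for all $I$. Haag duality gives the reverse inclusion:
\begin{align*}
\mc B(I)=\mc B(I')'\subset\mc A_U(I')'=\mc A_U(I).
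\end{align*}
The two nets have the same vacuum, and the conformal symmetry of each is integrated from the Virasoro action on $W_a$. This proves (1).

For $W_j\neq0$, choose a unitary $s_0\in\Hom_{\mc B(I)}(\mc H_a,\mc H_j)$. Then $s$ runs through $s_0\mc B(I)'$ in \eqref{graphX}, so
\begin{align*}
X_j=s_0X_as_0^*=\pi_{j,I}(X_a).
\end{align*}
Hence $W_j$ is strongly integrable, and it integrates to the $\mc B$-module \eqref{piB}. This proves (2).\\[-1ex]

Step 2. We prove (3). By (2), the map
\begin{align*}
\Psi=\fk N_{i,j}\,\wtd{\fk W}^V_{i,j}\,\fk V_{i,j}^{-1}:\mc H_i\boxdot_U\mc H_j\to\mc H_i\boxtimes_{\mc B}\mc H_j
\end{align*}
is a unitary morphism of $\mc B$-modules. Let $w\in W_i$ be homogeneous and $\wtd f\in C_c^\infty(\wtd I)$. By (V1), the vectors $\Gamma^U(w,\wtd f)\Omega$ and $\Gamma(w,\wtd f)\Omega$ coincide; call this vector $\xi$. Let $T'\in\Hom_U(W_i\boxdot_UW_j,W_k)$, and apply Thm. \ref{formula} with $T=T'\fk V_{i,j}\mu_{i,j}$. By \eqref{GammaU} and \eqref{RB},
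\begin{align}\label{formulaU}
\ovl{T'\Gamma^U(w,\wtd f)}\,\eta=T'\Psi^{-1}R^{\mc B}(\eta,\wtd I')\xi
\end{align}
for $\eta$ in the core $\mc H_j(I')$.

For $b\in\mc B(I')$, we have $b\eta\in\mc H_j(I')$ and $R^{\mc B}(b\eta,\wtd I')=bR^{\mc B}(\eta,\wtd I')$. The latter identity is checked on $\mc H_i(I)$ using (N1) and (N2) for $\mc B$. So the graph of the operator in \eqref{formulaU} is invariant under $\mc B(I')$. By (2), this implies the strong intertwining property for $T'\Gamma^U$. Every unitary intertwining operator of $U$ has this form, so $U$ satisfies Condition I.

In particular $\fk W^U$ is defined, and Thm. \ref{formula} applies to $U$. It gives \eqref{formulaU} with $\fk W^U_{i,j}$ in place of $\Psi$. Taking $T'=1$, we see that $\fk W^U_{i,j}$ and $\Psi$ agree on the ranges of all the operators $\Gamma^U(w,\wtd f)$. These ranges are total by Lem. \ref{density}-(c). Therefore $\fk W^U_{i,j}\fk V_{i,j}=\fk N_{i,j}\wtd{\fk W}^V_{i,j}$, which completes the proof of (3).
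\end{proof}

\subsection{The other forms of the theorem}

Thm. \ref{main} contains the main comparison theorem of \cite{Gui25}. That paper also states a version for dualizable modules and a version for field operators. Both follow at once. Write $\Repf$ for the category of dualizable modules of a net.

\begin{co}
If $\fk F^V_\CWX$ maps onto $\Repf(\mc A_V)$, then Thm. \ref{main} holds with $\Repf(\mc B)$ in place of $\Rep_{\scr C}(\mc B)$.
\end{co}

\begin{proof}
A $\mc B$-module is dualizable if and only if its restriction to $\mc A$ is dualizable \cite[Rem. 5.9]{Gui21c}. So the two categories are equal.
\end{proof}

\begin{rem}
Identify $\boxdot$ with $\boxtimes$ as before. By Thm. \ref{formula} with $T=\mu_{i,j}$, the operator $\fk V_{i,j}^{-1}\ovl{\Gamma^U(w,\wtd f)}$ is, for every unitary $U$-module $W_j$, the closure of
\begin{align*}
\eta\in\mc H_j(I')\mapsto\mu_{i,j}R(\eta,\wtd I')\xi.
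\end{align*}
The case $j=a$ shows that $b\Omega\mapsto b\xi$ is closable on $\mc B(I')\Omega$. In the language of \cite{Gui25}, this says that $\fk V^{-1}\ovl{\Gamma^U(w,\wtd f)}$ is the left operator labeled by $\xi$ in the categorical extension of $\mc B$ defined by the maps $\mu_{i,j}$. Composing with the braiding gives the corresponding statement for $\Delta^U$ and right operators. Together these form the main theorem on smeared operators in \cite[Sec. 5]{Gui25}, now with no energy-bound hypothesis on the intertwining operators of $U$.
\end{rem}

\begin{thebibliography}{CKLW18}\small

\bibitem[BGL93]{BGL93} R. Brunetti, D. Guido, R. Longo, Modular structure and duality in conformal quantum field theory. Comm. Math. Phys. 156 (1993).

\bibitem[BW75]{BW75} J. Bisognano, E. Wichmann, On the duality condition for a Hermitian scalar field. J. Math. Phys. 16 (1975).

\bibitem[CGGH23]{CGGH23} S. Carpi, T. Gaudio, L. Giorgetti, R. Hillier, Haploid algebras in $C^*$-tensor categories and the Schellekens list. Comm. Math. Phys. 402 (2023).

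\bibitem[CKLW18]{CKLW18} S. Carpi, Y. Kawahigashi, R. Longo, M. Weiner, From vertex operator algebras to conformal nets and back. Mem. Amer. Math. Soc. 254 (2018).

\bibitem[CT23]{CT23} S. Carpi, L. Tomassini, Energy bounds for vertex operator algebra extensions. Lett. Math. Phys. 113 (2023).

\bibitem[DL93]{DL93} C. Dong, J. Lepowsky, Generalized vertex algebras and relative vertex operators. Progr. Math. 112, Birkh\"auser, 1993.

\bibitem[DSW86]{DSW86} W. Driessler, S. Summers, E. Wichmann, On the connection between quantum fields and von Neumann algebras of local operators. Comm. Math. Phys. 105 (1986).

\bibitem[FHL93]{FHL93} I. Frenkel, Y.-Z. Huang, J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules. Mem. Amer. Math. Soc. 104 (1993).

\bibitem[GF93]{GF93} F. Gabbiani, J. Fr\"ohlich, Operator algebras and conformal field theory. Comm. Math. Phys. 155 (1993).

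\bibitem[Gui19a]{Gui19a} B. Gui, Unitarity of the modular tensor categories associated to unitary vertex operator algebras, I. Comm. Math. Phys. 366 (2019). arXiv:1711.02840.

\bibitem[Gui19b]{Gui19b} B. Gui, Unitarity of the modular tensor categories associated to unitary vertex operator algebras, II. Comm. Math. Phys. 372 (2019). arXiv:1712.04931.

\bibitem[Gui21a]{Gui21a} B. Gui, Categorical extensions of conformal nets. Comm. Math. Phys. 383 (2021). arXiv:1812.04470.

\bibitem[Gui21c]{Gui21c} B. Gui, On a Connes fusion approach to finite index extensions of conformal nets. arXiv:2112.15396.

\bibitem[Gui22]{Gui22} B. Gui, Q-systems and extensions of completely unitary vertex operator algebras. Int. Math. Res. Not. (2022).

\bibitem[Gui25]{Gui25} B. Gui, Comparison of extensions of unitary vertex operator algebras and conformal nets. arXiv:2505.03235.

\bibitem[Gui26]{Gui26} B. Gui, Unbounded field operators in categorical extensions of conformal nets. arXiv:2001.03095v5 (2026).

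\bibitem[HKL15]{HKL15} Y.-Z. Huang, A. Kirillov, J. Lepowsky, Braided tensor categories and extensions of vertex operator algebras. Comm. Math. Phys. 337 (2015).

\bibitem[HT26]{HT26} A. Henriques, J. Tener, Integrable VOAs. arXiv:2612.14770.

\bibitem[Hua05]{Hua05} Y.-Z. Huang, Differential equations and intertwining operators. Commun. Contemp. Math. 7 (2005).

\bibitem[MZ19]{MZ19} B. Mukhametzhanov, A. Zhiboedov, Modular invariance, Tauberian theorems and microcanonical entropy. J. High Energy Phys. 10 (2019).

\bibitem[OAI26]{OAI26} OpenAI, Strongly rational unitary vertex operator algebras and conformal nets. Preprint, 25 September 2026, github.com/openai/math.

\bibitem[Was98]{Was98} A. Wassermann, Operator algebras and conformal field theory III. Invent. Math. 133 (1998).

\end{thebibliography}
\end{document}
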